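# Recovering skewed data from five-number summaries, with application to meta-analysis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Studies with skewed outcomes often report a five-number summary in place of the mean and standard deviation. Existing conversions assume a parametric shape, and a wrong shape leaves a bias that pooling does not remove. We assume instead that the outcome is normal after an unknown increasing transformation, with means and variances that vary between studies. For bounded sample sizes, we prove that $K$ five-number summaries recover the distribution of the individual data at the rate $K^{-1/2}$, up to a logarithmic factor. The transformation needs no smoothness, and the power of $K$ is optimal. The assumption can itself be tested from the summaries, consistently against every fixed smooth alternative. With normal random effects, recovery is consistent uniformly over all sample sizes. Without heterogeneity, the number of studies must grow exponentially in their size.

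*Key words:* Five-number summary, Meta-analysis, Minimax rate, Normality test, Transformation model

## 1 Introduction

A meta-analysis of a continuous outcome usually starts from the mean and standard deviation (SD) of each study. Many studies instead give some of the minimum $a$, the quartiles $q_1,m,q_3$ and the maximum $b$. With sample size $n$, the usual scenarios are

$$
\mathcal S_1=\{a,m,b;n\},\qquad \mathcal S_2=\{q_1,m,q_3;n\},\qquad \mathcal S_3=\{a,q_1,m,q_3,b;n\}.
$$

Two groups of methods convert such reports. The first assumes normality [1–3]. The second fits a parametric family or a Box–Cox transformation [4] to each study separately [5–8]. Kumaranathunga et al. [9] show how strongly the answer can depend on the chosen shape.

Shi et al. [10] proposed screening each study for skewness before conversion, and pointed out two remaining difficulties. Passing their test does not establish normality. Also, little is available for pooling skewed studies whose distribution is unknown.

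We address both difficulties by learning the shape from all the studies together. Our working model is normality after a common, completely unknown, increasing transformation. The procedure has three steps.

1. Fit the transformation and the law of the study effects to the reported summaries.
2. Test the fit.
3. Compute the overall mean and the variance components from the fitted model.

Our main result is that the law of the five-number summary determines the law of the whole sample, with an almost Lipschitz inverse. To our knowledge, this gives the first convergence rate for this problem that allows both an unknown shape and heterogeneous studies.

Transformation models with random effects are well developed for individual data [11, 12]. The closest work on order statistics comes from auctions. Cho et al. [13] identify an additive latent effect from two order statistics. Luo et al. [14] identify a scalar nonseparable effect from three consecutive order statistics under injectivity conditions, and prove consistency. Here the latent effect has two dimensions, the ranks are not consecutive, and we obtain rates. Our model check is related to characterizations of normality from complete samples [15] and to Gaussian rigidity of exchangeable sequences [16, 17].

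## 2 Motivating examples

Suppose first that the logarithm of the outcome is $N(\mu_i,1)$ in study $i$. As $n$ grows, the estimator of Luo et al. [2] under $\mathcal S_2$ tends to $\{0.3+0.7\cosh(0.6745)\}e^{\mu_i}\approx1.165e^{\mu_i}$. The true mean is about $1.649e^{\mu_i}$. Each study is therefore underestimated by 29%, however many are pooled.

Next, compare the uniform distribution on $(0,1)$ with the distribution whose quantile function is $t+\sin^2(4\pi t)/(5\pi)$. They share their quartiles and end points, and have equal densities there. The skewness statistics of [10] tend to zero under both, yet the means are $0.5$ and about $0.532$. Screening one large study at a time does not separate them.

## 3 Recovering the distribution from the five-number summary

### 3.1 The model and the estimator

Study $i=1,\dots,K$ has observations $X_{i1},\dots,X_{in_i}$ in a known open interval $I$. Sample sizes are nonrandom and of the form $n=4Q+1$ with $Q\ge2$. The summary then consists of the order statistics of ranks $1,Q+1,2Q+1,3Q+1,n$. We assume

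$$
h(X_{ij})=\mu_i+\sigma_ie_{ij},\qquad \mu_i=\nu_i+\omega_i\xi_i. \tag{1}
$$

Here $h$ is an unknown increasing bijection from $I$ to $\mathbb R$, and the $e_{ij}$ and $\xi_i$ are independent standard normal variables. Independently of them, the triples $(\nu_i,\omega_i,\sigma_i)$ are i.i.d. from an unknown law $\Gamma$ on $[-M,M]\times[0,M]\times[1/M,M]$, where $M\ge1$.

Let $G$ be the law of $(\mu_i,\sigma_i)$, and let $\mathcal G_M$ be the class of all such laws. Two subclasses will be needed:

- $\mathcal G_M^0$, with $\omega_i=0$, describes bounded study effects.
- $\mathcal G_M^+$, with $\omega_i\ge1/M$, describes effects with a normal component.

Model (1) includes the normal and log-normal random-effects models. It also includes homogeneous studies with any continuous distribution function $F$ that is strictly increasing on $I$, through $h=\Phi^{-1}\circ F$.

Write $P_k(h,G)$ for the law of $k$ observations from one study, and $S_n(h,G)$ for the law of the five-number summary. A box is a product of intervals, and $\|P-P^*\|$ denotes the largest difference between the probabilities of a box. The law $P_2$ determines the overall mean $EX_1$, the average within-study variance $EX_1^2-EX_1X_2$ and the between-study variance $EX_1X_2-(EX_1)^2$.

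For the reported vectors $R_i$, define

$$
D_K(h,G)=\sup_{\text{boxes }J}\left|\frac1K\sum_{i=1}^K\Big[1\{(n_i,R_i)\in J\}-\Pr\nolimits_{h,G}\{(n_i,R_i)\in J\}\Big]\right|.
$$

Following the minimum distance method [18], let $(\hat h,\hat G)$ minimize $D_K$ to within $1/K$ over the class under consideration. It may be chosen measurably from a countable dense subset. Put $\hat P_2=P_2(\hat h,\hat G)$.

Boxes form a Vapnik–Chervonenkis class. Hence, at the true parameter, $ED_K\le C_0K^{-1/2}$ for an absolute constant $C_0$ [19]. By the bounded differences inequality, $D_K$ exceeds

$$
t_\alpha=K^{-1/2}\big[C_0+\{\log(1/\alpha)/2\}^{1/2}\big]
$$

with probability at most $\alpha$.

### 3.2 Recovery under scenario $\mathcal S_3$

Theorem 2 in Appendix A is our main result. For each $n$ and $M$ there are constants $C$ and $\kappa$ such that any two models satisfy

$$
\|P_n(h,G)-P_n(h^*,G^*)\|\le C\varepsilon\log^\kappa(8/\varepsilon),\qquad \varepsilon=\|S_n(h,G)-S_n(h^*,G^*)\|. \tag{2}
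$$

Consequently, if all $n_i\le N$, Theorem 3 gives

$$
\sup_{h,\;G\in\mathcal G_M}E\|\hat P_2-P_2(h,G)\|\le CK^{-1/2}(\log K)^\kappa, \tag{3}
$$

with constants depending only on $N$ and $M$. The set $\{D_K\le t_\alpha\}$ has coverage at least $1-\alpha$ for every $K$, and its diameter in terms of $P_2$ has the same order. The transformation is recovered at this rate on compact sets, up to an affine map.

For a bounded outcome, integration gives the rate (3) for the overall mean and both variance components. Theorem 5 shows that no estimator of the mean improves on $K^{-1/2}$. For unbounded outcomes, restrict the class by $E|X_1|^p\le B$ with $p>2$. Truncation then gives the rate (3) raised to the power $1-1/p$ for the mean, and $1-2/p$ for the variances. A mean difference is estimated by treating each arm separately.

### 3.3 Checking the model under scenario $\mathcal S_3$

Suppose now that each study draws its own smooth density from an arbitrary law. Theorem 1 shows that if the summaries have the law $S_n(h,G)$, then almost every study population is normal on the scale $h$. The unreported observations also have the law that the model predicts. In particular, populations skewed in opposite directions cannot cancel and imitate normal data.

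We therefore reject model (1) when $\inf D_K>t_\alpha$. This test has level at most $\alpha$. For a common sample size, it is consistent against every such alternative that is not normal on a common scale. Fixing $h(x)=x$ gives an omnibus test of normality from five-number summaries.

### 3.4 Recovery under scenarios $\mathcal S_1$ and $\mathcal S_2$

For bounded effects and bounded sample sizes, three reported numbers already give uniform consistency (Theorem 4). Losing the extremes has a price, however. Under $\mathcal S_2$, no estimator of the mean converges uniformly faster than $K^{-1/(Q+1)}$ (Theorem 5).

## 4 Large studies and the role of heterogeneity

The constants in (3) depend on the sample sizes, and this cannot be avoided. In large homogeneous studies, the summaries almost never visit some parts of the distribution. Theorem 5 shows that uniformly consistent estimation of the mean then requires at least $(283/256-o(1))^n$ studies.

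Normal random effects remove this obstacle, because they move the quartiles across the whole range of the outcome. Theorem 4 shows that under $\mathcal S_3$,

$$
\sup_{n_1,\dots,n_K}\ \sup_{h,\;G\in\mathcal G_M^+}E\|\hat P_2-P_2(h,G)\|\longrightarrow0\qquad\text{as }K\to\infty. \tag{4}
$$

The number of studies needed for a given accuracy is thus bounded, whatever their sizes. When all studies are large, the quartiles alone suffice.

## 5 Conclusion

Five-number summaries carry enough information to learn an unknown normalizing transformation, to test that it exists, and to recover the distribution of the data. Table 1 collects the estimation results.

**Table 1.** Recovery with an unknown transformation.

| Scenario | Study effects | Sample sizes | Result |
|---|---|---|---|
| $\mathcal S_3$ | $\mathcal G_M$ | bounded | minimax rate $K^{-1/2}$ up to logarithms |
| $\mathcal S_3$ | $\mathcal G_M^+$ | arbitrary | uniformly consistent |
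| $\mathcal S_2$ | $\mathcal G_M^+$ | tending to infinity | uniformly consistent |
| $\mathcal S_1,\mathcal S_2$ | $\mathcal G_M^0$ | bounded | uniformly consistent |
| $\mathcal S_3$ | none | $n\to\infty$ | exponentially many studies necessary |

These results are theoretical. The constants $C$ and $\kappa$ come from a compactness argument and are not explicit. We have not studied computation or small numbers of studies, and we assume that the reporting format does not depend on the data. It remains open whether the logarithm in (3) can be removed, and what the rates are in (4) and under $\mathcal S_1$.

## Appendix A: Theoretical results

Put $r=Q-1\ge1$. For a positive smooth density $f$ with distribution function $F$, write $\ell_0=1$ and $\ell_k=(\log f)^{(k)}$ for $k\ge1$. On the cone $\mathcal C=\{v_1\le\dots\le v_5\}$, the summary has density

$$
p_f(v)=c_n\prod_{j=1}^5f(v_j)\prod_{j=1}^4\{F(v_{j+1})-F(v_j)\}^r,\qquad c_n=\frac{n!}{(r!)^4}.
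$$

We use the same formula outside $\mathcal C$. For $\theta=(\mu,\sigma)$, let $f_\theta$ and $F_\theta$ be the normal density and distribution function. Define

$$
f_G=\int f_\theta\,dG,\qquad p_G=\int p_{f_\theta}\,dG,\qquad w_G(z)=\int\prod_{j=1}^nf_\theta(z_j)\,dG .
$$

Let $\Lambda_G$ be the average of the distribution functions of the minimum and maximum under $w_G$, and let $\lambda_G=\Lambda_G'$. Positive constants $c,C$ may change from line to line.

**Lemma 1.** *For $0\le j,k\le3$ there is a linear differential operator $\mathcal T_{jk}$ with constant coefficients, depending only on $n$, such that*

$$
(\mathcal T_{jk}p_f)(x,x,x,x,x)=f(x)^n\ell_j(x)\ell_k(x).
$$

*The identity is local and holds for every positive smooth function $f$.*

**Proof.** Let $U_1,\dots,U_{2r}$ be independent and uniform on $(0,1)$. Consider the points $s$, $t$, $t+(s-t)U_i$ for $i\le r$, and $tU_i$ for $i>r$. Let $H(s,t)$ be the expected product of $f(x+v)/f(x)$ over these points $v$. Then

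$$
p_f(x-s,x-t,x,x+t',x+s')=c_nf(x)^n\{(s-t)t(s'-t')t'\}^rH(-s,-t)H(s',t').
$$

Dividing by the fixed polynomial is a linear operation on Taylor coefficients. It therefore suffices to express each of $\ell_1,\ell_2,\ell_3$ as a fixed linear combination of the Taylor coefficients of $H$.

If $W_k$ is the sum of the $k$th powers of the points, then

$$
H=1+\ell_1EW_1+\tfrac12(\ell_2EW_2+\ell_1^2EW_1^2)+\tfrac16(\ell_3EW_3+3\ell_1\ell_2EW_1W_2+\ell_1^3EW_1^3)+\cdots .
$$

We need the expectations of each degree to be linearly independent polynomials in $(s,t)$. This is clear in degree one.

At $(s,t)=(1,0)$ and $(0,1)$, the nonzero points are $1$ and $k$ uniform variables, with $k=r$ and $k=2r$ respectively. There $EW_1^2/EW_2=1+3k/4$, which settles degree two. Also,

$$
(EW_3,\,EW_1W_2,\,EW_1^3)=\Big(1+\frac k4\Big)\Big(1,\ 1+\frac{2k}3,\ \frac{(k+1)(k+2)}2\Big),
$$

which gives two independent vectors. At $(1,1)$ this triple equals

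$$
\big(2+5r/4,\ \ 4+23r/4+2r^2,\ \ (r+1)(3r+4)(9r+16)/8\big).
$$

The combination $EW_1^3-\frac94(r+1)EW_1W_2+(r+1)(r+\frac54)EW_3$ vanishes at the first two points. At the third it equals $(r+1)(r^2+9r+12)/8>0$. This settles degree three. ∎

**Lemma 2.** *There are an integer $k_0\ge0$ and finitely many polynomials $\pi_\alpha$, depending only on $n$, such that every normal density satisfies*

$$
(y-x)^{k_0}f(x)^{3Q}f(y)^{Q+1}=\sum_\alpha\pi_\alpha(y-x)\,\partial^\alpha p_f(x,x,x,y,y). \tag{5}
$$

**Proof.** Let $x<y$ and put

$$
\psi=f(x)^{Q+1}f(y)^{Q+1}f(z)\{F(z)-F(x)\}^r\{F(y)-F(z)\}^r .
$$

Expansion in the two outer gaps gives

$$
p_f(x-s,x,z,y,y+t)=c_ns^rt^r\,\psi\sum_{i,j}A_iB_js^it^j .
$$

For normal $f$, the derivative $\ell_2$ is constant, and $A_i$ is a polynomial in $(\ell_1(x),\ell_2)$. Its only term of total degree at least $i$ is $(-\ell_1(x))^iE(1+U_1+\dots+U_r)^i/i!$. Similarly, $B_j$ is a nonzero multiple of $\ell_1(y)^j$ plus terms of lower degree.

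Now $\ell_2=\{\ell_1(y)-\ell_1(x)\}/(y-x)$. By induction on degree, every polynomial in $\ell_1(x)$ and $\ell_2$ is a linear combination of the products $A_iB_j$, with coefficients polynomial in $1/(y-x)$. Any such polynomial times $\partial_z^k\psi|_{z=x}$ is therefore a combination of derivatives of $p_f$ at $(x,x,x,y,y)$, with coefficients of the same kind.

For a polynomial $g$ we have $(\partial_z-j\ell_1)\{f^jg(F)\}=f^{j+1}g'(F)$. Applying this successively for $j=1,\dots,2r$ gives

$$
\{\partial_z-2r\ell_1(z)\}\cdots\{\partial_z-\ell_1(z)\}\psi=(-1)^r(2r)!\,f(x)^{Q+1}f(y)^{Q+1}f(z)^{2r+1}.
$$

At $z=x$, the left side is a sum of terms of the form just described. Clearing denominators proves (5). ∎

A normal likelihood depends only on $\sum z_j$ and $\sum z_j^2$. Every $z\in\mathbb R^n$ shares these sums with a sample of $3Q$ values equal to $x$ and $Q+1$ values equal to $y$, for some $x\le y$. Thus (5) recovers $w_G$ from $p_G$. Quantitatively, with $\Delta=p_{G^*}-p_G$,

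$$
|w_{G^*}(z)-w_G(z)|\le C(1+y-x)^C\max_{|\alpha|\le C}\ \sup_{\max(x,y-1)\le y'\le y}|\partial^\alpha\Delta(x,x,x,y',y')|. \tag{6}
$$

For $y-x\ge1$ this is immediate. For $y-x<1$, apply Taylor's theorem in $y$ to the mixed version of (5), whose right side vanishes to order $k_0$ at $y=x$.

**Theorem 1.** *Let each study draw its density $f$ from a law $\Pi$ on positive, infinitely differentiable densities on $I$. Assume that $f$ and each of its derivatives are bounded on compact sets, uniformly in $f$. Suppose the summary has law $S_n(h,G)$ for some $h$ and $G\in\mathcal G_M$. Then $h(X)$ is normal when $X\sim f$, for $\Pi$-almost every $f$, and the whole sample has law $P_n(h,G)$.*

**Proof.** The averaged distribution function of the two extremes is smooth with positive derivative, and it equals $\Lambda_G\circ h$. Hence $h$ is a smooth diffeomorphism, and we may change variables so that $h$ is the identity. Then $\int p_f\,d\Pi=p_G$ on $\mathcal C$. Since $\ell_3=0$ for normal densities, applying $\mathcal T_{33}$ gives

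$$
\int f(x)^n\ell_3(x)^2\,d\Pi(f)=0\qquad\text{for every }x .
$$

For almost every $f$, the function $\ell_3$ vanishes at all rationals and therefore everywhere. Such an $f$ is normal. Integrating (5) shows that the two laws of the whole sample agree. ∎

**Lemma 3.** *Let $\Sigma=\{0\le t_1\le\dots\le t_5\le1\}$, $0<\rho\le1$, $B\ge1$ and $0<\gamma\le1/2$. Suppose $U$ is holomorphic and bounded by $B$ on the polydisc of radius $2\rho$ about $v\in\mathbb R^5$, and is real at real points. If $|\int_JU|\le\gamma$ for all boxes $J\subset v+\rho\Sigma$, then*

$$
|\partial^\alpha U(v)|\le C\gamma\{\rho^{-1}\log(2B/\gamma)\}^C,
$$

*where $C$ depends only on $\alpha$.*

**Proof.** Rescaling to $\rho=1$ costs only a power of $\rho^{-1}$. By Cauchy's estimates, a Taylor polynomial $g$ of degree $l=O(\log(2B/\gamma))$ approximates $U$ and $\partial^\alpha U$ within $\gamma$ on $v+\Sigma$. Markov's inequality for convex bodies [20] states that $\sup|\nabla g|\le Cl^2\sup|g|$ on this simplex. So $g$ keeps its sign and at least half its maximum modulus on a cube of side $cl^{-2}$ in the simplex. Integrating over the cube gives $\sup|g|\le Cl^{10}\gamma$. Now apply Markov's inequality $|\alpha|$ more times. ∎

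**Lemma 4.** *The following hold uniformly over $G\in\mathcal G_M$.*

*(i) We have $ce^{-Cz^2}\le f_G(z)\le C$, $|f_G'(z)|\le C(1+|z|)f_G(z)$ and $cf_G\le\lambda_G\le Cf_G$. The functions $f_G$, $\Lambda_G$ and $p_G$ are entire, and are bounded when the imaginary parts of their arguments are bounded.*

*(ii) If each coordinate of $v$ is within $2$ of the corresponding coordinate of $(x,x,x,y,y)$, then*

$$
|\partial^\alpha p_G(v)|\le C_\alpha e^{-c(x^2+y^2)}\min_jf_G(v_j).
$$

**Proof.** The density $f_G$ is a mixture of $N(\nu,\omega^2+\sigma^2)$ densities with parameters in a compact set. Also,

$$
\lambda_G=\frac n2\int f_\theta\{F_\theta^{n-1}+(1-F_\theta)^{n-1}\}\,dG .
$$

These facts and the corresponding bounds for $f_\theta$ and $F_\theta$ give (i).

For (ii), removing any one coordinate leaves a coordinate near $x$ and another near $y$. Hence, for each $j$,

$$
|\partial^\alpha p_{f_\theta}(v)|\le C_\alpha f_\theta(v_j)\exp\{-c(x-y)^2-c(v_j-\mu)^2\}.
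$$

Condition on $(\nu,\omega,\sigma)$ and weight the law of $\mu$ by $f_\theta(v_j)$. The weighted law is normal, with variance at most $M^2$ and mean $\nu+(v_j-\nu)\omega^2/(\omega^2+\sigma^2)$. The last fraction is bounded away from one, so the weighted mean of $e^{-c(v_j-\mu)^2}$ is at most $Ce^{-c'v_j^2}$. Finally, $(x-y)^2+v_j^2\ge c(x^2+y^2)-C$. ∎

**Theorem 2.** *For each $n$ and $M$ there are $C$ and $\kappa$ such that (2) holds for all $h,h^*$ and all $G,G^*\in\mathcal G_M$, with the right side read as zero if $\varepsilon=0$. Moreover, for each $R$ and all sufficiently small $\varepsilon$, some increasing affine image of $h^*$ is within $C_R\varepsilon\log^\kappa(8/\varepsilon)$ of $h$ on $\{|h|\le R\}$.*

**Proof.** Affine changes of $h$ can be absorbed into $G$. After enlarging $M$, we may therefore assume that $\Lambda_G(0)=\Lambda_{G^*}(0)=1/2$ and $\lambda_G(0)=\lambda_{G^*}(0)=1$. Define

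$$
\tau=\Lambda_{G^*}^{-1}\circ\Lambda_G,\qquad u=\Lambda_G-\Lambda_{G^*},\qquad \eta=\int|w_{G^*}-w_G|.
$$

Then

$$
\Lambda_{G^*}(\tau(z))-\Lambda_{G^*}(z)=u(z),\qquad |u|\le\eta,\qquad u(0)=u'(0)=0. \tag{7}
$$

Comparing the laws of the extremes gives $|\Lambda_G\circ h-\Lambda_{G^*}\circ h^*|\le\varepsilon$. Under $w_{G^*}$, every observation and every order statistic has density at most $C\lambda_{G^*}$. Replacing $h^*$ by $\tau\circ h$ thus changes all box probabilities by at most $C\varepsilon$. We may consequently take $h$ to be the identity and $h^*=\tau$, so that

$$
\Big|\int_Jp_G-\int_{\tau J}p_{G^*}\Big|\le\varepsilon\qquad\text{for all boxes }J\subset\mathcal C . \tag{8}
$$

By (7) and the same density bound, the left side of (2) is now at most $C\eta$. For the original $h^*$ we also have $|\Lambda_{G^*}\circ h^*-\Lambda_{G^*}\circ h|\le\varepsilon+\eta$. Both assertions therefore follow once we prove that $\eta\le\varepsilon\log^\kappa(8/\eta)$ for some $\kappa$.

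Suppose this fails. Then there is a sequence of pairs $(G_k,G_k^*)$ with $\varepsilon_k<\eta_kL_k^{-k}$, where $L_k=\log(8/\eta_k)\ge\log4$. In particular, $\varepsilon_k\to0$. We suppress the index and pass to subsequences freely.

*Step 1: $\eta$ tends to zero.* By compactness, the two laws $\Gamma$ converge weakly. Let $G_\infty$, $G_\infty^*$ and $\tau_\infty$ be the resulting limits. By (8), the models $(\mathrm{id},G_\infty)$ and $(\tau_\infty,G_\infty^*)$ have the same summary law.

Apply Theorem 1 to the densities $\tau_\infty'\,(f_\theta\circ\tau_\infty)$ with $\theta\sim G_\infty^*$. It shows that $\tau_\infty$ maps a normal law to a normal law, and so is affine. The normalization makes it the identity. The same theorem gives $w_{G_\infty}=w_{G_\infty^*}$, and Scheffé's lemma gives $\eta\to0$.

Call a quantity *negligible* if it is $O(\eta L^{-j})$ for every fixed $j$, uniformly over the stated range. Both $\varepsilon$ and $\eta^2$ are negligible, and multiplication by a fixed power of $L$ preserves this property. Put $A=A_0(\log L)^{1/2}$, where the constant $A_0$ is chosen in Step 4.

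*Step 2: linearization.* Define

$$
\delta=\frac u{\lambda_{G^*}},\qquad V(v)=\Delta(v)+\sum_{j=1}^5\partial_j\{\delta(v_j)p_{G^*}(v)\}.
$$

For $|z|\le2A+2$, Lemma 4 gives $\lambda_{G^*}(z)\ge L^{-C}$. By (7), it follows that

$$
\tau(z)-z=\delta(z)+O(\eta^2L^C)\qquad\text{for }|z|\le2A+1 .
$$

Expand (8) in the end points of $J$. For boxes $J\subset\mathcal C$ in this range, we obtain $|\int_JV|\le\varepsilon+\eta^2L^C$.

The derivative of $\lambda_{G^*}$ is bounded on a complex strip. Hence $V$ is holomorphic and bounded by a power of $L$ on polydiscs of radius $L^{-C}$ about these points. By Lemma 3,

$$
\partial^\alpha V\text{ is negligible on }\mathcal C\cap[-2A,2A]^5\text{, for each }\alpha. \tag{9}
$$

*Step 3: a differential equation for $\delta$.* Perturb $f_\theta(z)$ to $\{1+t\delta'(z)\}f_\theta(z+t\delta(z))$. At $t=0$, the derivative of its summary density is $\sum_j\partial_j\{\delta(v_j)p_{f_\theta}(v)\}$. The derivative of its logarithm is $s_\theta=\delta'+\ell_1\delta$, where the $\ell_j$ now refer to $f_\theta$. We have

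$$
s_\theta'''=\delta^{(4)}+\ell_1\delta'''+3\ell_2\delta''.
$$

Differentiate the identity of Lemma 1 in $t$. Since $\mathcal T_{j3}\Delta$ vanishes on the diagonal, this gives

$$
(\mathcal T_{j3}V)(z,\dots,z)=\int f_\theta(z)^n\ell_j(z)s_\theta'''(z)\,dG^*,\qquad j=0,1,2. \tag{10}
$$

By (9), these functions and their derivatives are negligible for $|z|\le2A$.

Take $j=0$ and divide by $\int f_\theta^n\,dG^*\ge L^{-C}$. We find that

$$
\delta^{(4)}+\beta_1\delta'''+\beta_2\delta''
$$

is negligible, together with its derivatives. Here $\beta_1=E_z\ell_1$ and $\beta_2=3E_z\ell_2$, and $E_z$ denotes expectation under $G^*$ weighted by $f_\theta(z)^n$.

Given $(\nu,\omega,\sigma)$, the weighted law of $\mu$ is normal with bounded variance and mean between $\nu$ and $z$. Thus $E_z|\ell_1|^i\le C_i(1+|z|)^i$. Differentiating the weights yields $|\beta_j^{(i)}(z)|\le C_i(1+|z|)^{i+j}$.

Now rescale the interval of radius $1/(1+|z|)$ about $z$ to $[-1,1]$. The equation then has coefficients with bounded derivatives. For functions $g$ on $[-1,1]$ and any $t>0$, we have the interpolation inequality

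$$
\|g''\|_\infty+\|g'''\|_\infty\le t\|g^{(4)}\|_\infty+C_t\|g\|_\infty .
$$

Together with the equation and its derivatives, this bounds every derivative of the rescaled solution by a multiple of its supremum, up to a negligible term. On the original interval, $|\delta|\le C\eta/f_{G^*}(z)$ by Lemma 4(i). Therefore

$$
|\delta^{(i)}(z)|\le C_i\,\eta\,(1+|z|)^i/f_{G^*}(z),\qquad |z|\le A. \tag{11}
$$

*Step 4: a bound that includes the tails.* Let $v_0=(x,x,x,y,y)$ with $x\le y$ and $|x|,|y|\le L$. For the finitely many $\alpha$ in (6), we claim that

$$
|\partial^\alpha\Delta(v_0)|\le C\eta e^{-c(x^2+y^2)}+\text{a negligible term}. \tag{12}
$$

When $|x|,|y|\le A$, this follows from (9), (11) and Lemma 4(ii). For the remaining points we first show that, for all boxes $J\subset v_0+\Sigma$,

$$
\Big|\int_J\Delta\Big|\le\varepsilon+C\eta e^{-c(x^2+y^2)}. \tag{13}
$$

Suppose that $|\tau(z)-z|\le1$ for all $z$ within $1$ of $x$ or $y$. The symmetric difference of $J$ and $\tau J$ is covered by ten slabs, whose coordinates are within $2$ of those of $v_0$. In each slab, one coordinate lies between some $z$ and $\tau(z)$. By (7), this interval has $f_{G^*}$-mass at most $C\eta$. Lemma 4(ii) and (8) then give (13).

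Otherwise, a unit interval within distance $2$ of $x$ or $y$, say of $x$, has $\lambda_{G^*}$-mass at most $\eta$. Its $\lambda_G$-mass is at most $3\eta$. By Lemma 4(i), both $f_G$ and $f_{G^*}$ are at most $C\eta e^{C|x|}$ on $[x,x+1]$. Lemma 4(ii) then bounds $\int_Jp_G$ and $\int_Jp_{G^*}$ separately, and (13) follows with a smaller $c$.

Lemma 3 with $\rho=1$ converts (13) into

$$
|\partial^\alpha\Delta(v_0)|\le CL^C\{\varepsilon+\eta e^{-c(x^2+y^2)}\},
$$

with constants independent of $A_0$. Choose $A_0$ so that $L^Ce^{-cA^2/2}\le1$. This proves (12) in the remaining range.

Combining (6) and (12), we obtain

$$
|w_{G^*}(z)-w_G(z)|\le C\eta e^{-c|z|^2}+\text{a negligible term},\qquad |z|\le L. \tag{14}
$$

Both densities give mass at most $Ce^{-cL^2}$ to $\{|z|>L\}$, and this is also negligible.

*Step 5: the contradiction.* By (11), a subsequence of $\delta/\eta$ converges locally uniformly, with all derivatives, to a function $\delta_\infty$. By (7), $\delta_\infty(0)=\delta_\infty'(0)=0$.

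The value $u(z)$ is a difference of tail probabilities of the extremes. Hence (14) gives $|u(z)|\le C\eta e^{-cz^2}+o(\eta)$, and so

$$
\delta_\infty(z)f_{G_\infty^*}(z)\to0\qquad\text{as }z\to\pm\infty. \tag{15}
$$

Divide (10) by $\eta$ and take limits, now writing $s_\theta=\delta_\infty'+\ell_1\delta_\infty$. For each $z$, the function $\theta\mapsto s_\theta'''(z)$ is orthogonal to $1,\ell_1,\ell_2$ under the weight $f_\theta(z)^n\,dG_\infty^*$. It is also a linear combination of these three functions, so it vanishes almost surely. By continuity in $z$, the function $s_\theta$ is a polynomial of degree at most two for almost every $\theta$. Integrating $(\delta_\infty f_\theta)'=s_\theta f_\theta$ gives

$$
\delta_\infty(z)=c_1+c_2z+\frac{c_3+c_4F_\theta(z)}{f_\theta(z)} .
$$

For every $z$ we have $\int f_\theta(z)/f_{G_\infty^*}(z)\,dG_\infty^*=1$. By Fatou's lemma, we can choose such a $\theta$ for which this ratio stays bounded along sequences tending to $+\infty$ and to $-\infty$. Then (15) forces $c_3=c_4=0$. The conditions at zero force $c_1=c_2=0$. Thus $\delta_\infty=0$.

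By (9), $\Delta/\eta$ now tends to zero with all derivatives, locally uniformly on $\mathcal C$. By (6), $(w_{G^*}-w_G)/\eta$ tends to zero pointwise. The bound (14) and dominated convergence give $\int|w_{G^*}-w_G|/\eta\to0$. This ratio equals one, a contradiction. ∎

**Theorem 3.** *Under $\mathcal S_3$, suppose all $n_i\le N$ and $K\ge2$. Then (3) holds. For fixed $\alpha$, the set $\{P_2(h,G):D_K(h,G)\le t_\alpha\}$ has diameter $O(K^{-1/2}\log^\kappa K)$.*

*If all $n_i=n$, the test in Section 3.3 has power tending to one against every $\Pi$ that satisfies the smoothness conditions of Theorem 1 and whose populations are not almost surely normal on a common scale. With $h$ fixed as the identity, the same holds against every such smooth $\Pi$ whose populations are not almost surely normal.*

**Proof.** Some sample size $n$ occurs in at least $K/N$ studies. For this $n$, the triangle inequality gives

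$$
\|S_n(h,G)-S_n(h^*,G^*)\|\le N\{D_K(h,G)+D_K(h^*,G^*)\}.
$$

The diameter bound follows from Theorem 2. For the true and fitted parameters, the right side has expectation at most $N(2C_0K^{-1/2}+K^{-1})$. Since $\varepsilon\log^\kappa(8/\varepsilon)\le C(\varepsilon+K^{-1/2})\log^\kappa K$ for $\varepsilon\le1$, we obtain (3).

For the test, it suffices to show that the summary law under $\Pi$ is at positive distance from the model. Otherwise it is a limit of laws $S_n(h_k,G_k)$, and we may assume that the underlying $\Gamma_k$ converge, with $G_k\to G$. Let $\Lambda_\Pi$ be the averaged distribution function of the extremes under $\Pi$, and put $h=\Lambda_G^{-1}\circ\Lambda_\Pi$. Then $\Lambda_G\circ h_k\to\Lambda_G\circ h$ uniformly, so the limit law is $S_n(h,G)$. This contradicts Theorem 1. If every $h_k$ is the identity, so is $h$. ∎

**Theorem 4.** *As $K\to\infty$, $E\|\hat P_2-P_2(h,G)\|\to0$ uniformly in $(h,G)$ in each of the following cases:*

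*(i) $\mathcal S_3$ and $G\in\mathcal G_M^+$, uniformly over all sample sizes;*

*(ii) $\mathcal S_2$, $G\in\mathcal G_M^+$ and $\min_in_i\to\infty$;*

*(iii) $\mathcal S_1$ or $\mathcal S_2$, $G\in\mathcal G_M^0$ and all $n_i\le N$.*

**Proof.** Consider any sequences of designs and of parameters $(h_k,G_k)$, $(h_k^*,G_k^*)$ for which the box distance between the averaged laws of $(n_i,R_i)$ tends to zero. Since $ED_K\to0$ at the truth, it suffices to show that the distance between the laws $P_2$ also tends to zero. Pass to a subsequence along which both laws $\Gamma$ converge, giving limits $G$ and $G^*$.

In case (i), if some fixed sample size retains a positive frequency, Theorem 2 applies. Otherwise, and in case (ii), the averaged law of the quartiles on the normal scale converges to that of

$$
(\mu-z_0\sigma,\ \mu,\ \mu+z_0\sigma),\qquad z_0=\Phi^{-1}(3/4).
$$

In case (iii), use the reported triple for a sample size of positive limiting frequency.

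In each case the two limit laws have continuous, strictly increasing marginal distribution functions, so convergence is uniform over boxes. Let $\tau$ be the increasing bijection that carries the middle marginal of the first limit to that of the second. Then $h_k^*(x_k)\to\tau(z)$ whenever $h_k(x_k)\to z\in[-\infty,\infty]$. Hence $\tau$ carries the first limit law to the second. If $\tau$ is affine and carries $G$ to $G^*$, the same convergence shows that the laws $P_2$ merge. We verify this in the two remaining situations.

*Large studies.* Both limit triples are equally spaced. The support of $G$ contains a whole line $\mathbb R\times\{\sigma_0\}$. With $t=z_0\sigma_0$, we therefore have $\tau(z+t)+\tau(z-t)=2\tau(z)$ for every $z$. Thus $\tau(z+t)-\tau(z)$ is periodic.

Let $\bar\omega$ be the largest $\omega$ in the support of $\Gamma$. As $z\to\infty$, the hazard rate of $\mu$ is asymptotic to $z/\bar\omega^2$, because conditioning on $\mu>z$ concentrates $\omega$ at $\bar\omega$. Its cumulative hazard is then asymptotic to $z^2/(2\bar\omega^2)$. Comparing these quantities for the two models gives $\tau'(z)\to\bar\omega^*/\bar\omega$.

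The periodic increment therefore has a limit, and must be constant. Then $\tau'$ is periodic with a limit, so it too is constant. The triple determines $(\mu,\sigma)$, so $\tau$ carries $G$ to $G^*$.

*Bounded effects.* We use identification at infinity, in the spirit of Chamberlain [21]. Let the reported ranks be $j_1<j_2<j_3$. Condition the largest reported value to equal $z$ in the first model and $\tau(z)$ in the second, and let $z\to\infty$.

The posterior log weight of $\theta$ is $-(n-j_3+1)z^2/(2\sigma^2)+O(z)$. Every subsequential limit of the posterior therefore has a single value of $\sigma$. The lower $j_3-1$ observations become an untruncated normal sample. So $\tau$ matches ranks $j_1,j_2$ in samples of size $j_3-1$ from two equal-variance mixtures.

Repeat the argument with rank $j_2$. Each posterior now concentrates on its largest mean. Thus $\tau$ matches the $j_1$th order statistics of samples of size $j_2-1$ from two single normal laws, and it follows that $\tau$ is affine.

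Finally, on the normal scale, $E[Z_{(j_1)}^i(Z_{(j_2)}-Z_{(j_1)})^j]$ is a positive multiple of $E\mu^i\sigma^j$ plus terms with lower powers of $\mu$. By induction on $i$, the triple determines all moments of the compactly supported law $G$. Hence $\tau$ carries $G$ to $G^*$. ∎

**Theorem 5.** *Consider $K$ homogeneous studies of size $n$, with a common continuous, strictly increasing distribution function on $(0,1)$. The minimax expected absolute error for the mean is at least:*

*(i) $c(n)K^{-1/2}$ under $\mathcal S_3$;*

*(ii) $c(n)K^{-1/(Q+1)}$ under $\mathcal S_2$;*

*(iii) $c(\rho)>0$ under $\mathcal S_3$, if $1<\rho<283/256$, $K\le\rho^n$ and $n$ is large enough.*

**Proof.** If two data laws are within total variation distance $1/2$, the minimax error is at least a quarter of the difference between their means.

For (i), use the densities $1$ and $1+t(2x-1)$ with $t=(nK)^{-1/2}$. Even for the complete data, the $\chi^2$ divergence is at most $e^{1/3}-1$. The means differ by $t/6$.

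For the other parts, generate both sets of summaries by applying two quantile functions to the same uniform order statistics $U_{(j)}$.

For (ii), choose $t$ with $2^nKt^{Q+1}=1/2$. Take quantile functions that agree on $[t,1)$, equal $1/2$ at $t$, and have integrals differing by $t/4$. A study distinguishes them only if $U_{(Q+1)}<t$, which has probability at most $2^nt^{Q+1}$.

For (iii), put $t=27/283$. Writing $\mathrm{KL}$ for the Bernoulli divergence, we have

$$
-\log(1-t)=\mathrm{KL}(1/4\,\|\,t)=\log(283/256).
$$

Take quantile functions with different integrals that agree outside $(t-\beta,t+\beta)$. A reported order statistic can fall in this interval only if $U_{(1)}>t-\beta$ or $U_{(Q+1)}<t+\beta$. By Chernoff's bound, this has probability at most

$$
(1-t+\beta)^n+\exp\{-n\,\mathrm{KL}(1/4\,\|\,t+\beta)\}.
$$

For small enough $\beta$, depending only on $\rho$, this is $o(\rho^{-n})$. All $K$ summaries then coincide with probability tending to one. ∎
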